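\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cs}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\Cv}{\mathscr C}
\newcommand{\one}{\mathbf 1}
\newcommand{\bP}{\boldsymbol P}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Absolute boundedness of the Monomial Basis Projection]{Absolute boundedness of the Monomial Basis Projection on pseudoconvex Reinhardt domains}
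\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Monomial Basis Projection of Chakrabarti and Edholm is absolutely bounded on $L^p$ of every bounded pseudoconvex Reinhardt domain in $\C^n$, $n\ge2$, when $\frac{2n-2}{n}<p<\frac{2n-2}{n-2}$. In $\C^2$ this is the whole range $1<p<\infty$. With an arbitrary multi-radial plurisubharmonic weight, the range is $\frac{2n}{n+1}<p<\frac{2n}{n-1}$. Both ranges are sharp, and the bounds depend only on $n$ and $p$. On Reinhardt polyhedra with real exponents and any number of faces, every $1<p<\infty$ is allowed. For $n\ge3$ the projection can fail to exist, even on a convex or a smoothly bounded domain.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Projections onto $L^p$-Bergman spaces}
The Bergman projection of a Reinhardt domain can behave badly in $L^p$. On the Hartogs triangle it is bounded only for $\frac43<p<4$ \cite{CZ}, and on $\{|z_1|^\gamma<|z_2|<1\}$ with $\gamma>0$ irrational it is bounded only for $p=2$ \cite{EM}. Chakrabarti and Edholm \cite{CE} proposed a substitute adapted to the $L^p$-norm, the \emph{Monomial Basis Projection} (MBP). Their main theorem says that the MBP is absolutely bounded for all $1<p<\infty$ on \emph{monomial polyhedra}, the bounded domains $\{|z^{\alpha^1}|<1,\dots,|z^{\alpha^n}|<1\}\subset\C^n$ with $\alpha^j\in\Z^n$.

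Their proof covers the domain by a product of discs and punctured discs, where the kernel can be summed in closed form. The kernel itself is defined on every pseudoconvex Reinhardt domain, and its dependence on $p$ and on the domain has since been studied in \cite{BG}. One would like to know whether the theorem holds in this generality. We prove that it does in $\C^2$, that it fails in $\C^n$ for $n\ge3$, and we find the exact range of $p$ in which it survives.

\subsection{Notation, definitions and conventions}
\begin{enumerate}[wide]
\item Throughout, $\Omega\subset\C^n$ is a bounded pseudoconvex Reinhardt domain. Its logarithmic shadow $D=\{x\in\R^n:(e^{x_1},\dots,e^{x_n})\in\Omega\}$ is open and convex.

\item Weights have the form $\lambda=e^{-\Phi}$, where $\Phi\not\equiv-\infty$ is plurisubharmonic on $\Omega$ and \emph{multi-radial}, i.e., a function of $|z_1|,\dots,|z_n|$. Such a weight is locally bounded away from zero, so the holomorphic functions form a closed subspace $A^p(\Omega,\lambda)$ of $L^p(\Omega,\lambda)=L^p(\Omega,\lambda\,dV)$.

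\item We take $1<p<\infty$ and $\frac1p+\frac1q=1$, and put $\bar p=\max\{p,q\}$.

\item We write $e_\alpha(z)=z^\alpha$ and $\cs=\{\alpha\in\Z^n:e_\alpha\in A^p(\Omega,\lambda)\}$. The torus $\T^n$ carries its Haar probability measure $d\theta$, the Lebesgue measure of $E\subset\R^n$ is $|E|$, and $\one=(1,\dots,1)$.

\item Constants implicit in $\lesssim$ and $\approx$ depend only on $n$, on the exponents involved, and on the number $N$ in setting (c) below.
\end{enumerate}

\subsection{The Monomial Basis Projection and its kernel}
We recall the following from \cite[Sections 2 and 3]{CE}. The square partial sums of the Laurent series of any $f\in A^p(\Omega,\lambda)$ converge to $f$ in norm, and only indices in $\cs$ occur. The $\alpha$-th coefficient functional has a unique norm-preserving extension to $L^p(\Omega,\lambda)$, namely
\[
\widetilde a_\alpha(f)=\norm{e_\alpha}_{p,\lambda}^{-p}\int_\Omega f\,\overline{e_\alpha}\,|e_\alpha|^{p-2}\lambda\,dV.
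\]
The MBP \emph{exists} if
\begin{equation}\label{E:MBP}
\bP f=\lim_{M\to\infty}\sum_{\alpha\in\cs,\ |\alpha|_\infty\le M}\widetilde a_\alpha(f)\,e_\alpha
\end{equation}
converges in norm for each $f\in L^p(\Omega,\lambda)$. It is then a bounded projection onto $A^p(\Omega,\lambda)$, and its integral kernel with respect to $\lambda\,dV$ is the \emph{Monomial Basis Kernel}
\[
K(z,w)=\sum_{\alpha\in\cs}\frac{e_\alpha(z)\,\overline{e_\alpha(w)}\,|e_\alpha(w)|^{p-2}}{\norm{e_\alpha}_{p,\lambda}^p}.
\]
This series converges locally normally whether or not $\bP$ exists. The MBP is \emph{absolutely bounded} if it exists and the operator
\[
\bP^+f(z)=\int_\Omega|K(z,w)|\,f(w)\,\lambda(w)\,dV(w)
\]
is bounded on $L^p(\Omega,\lambda)$. Note that $K$, $\bP$ and $\bP^+$ all depend on $p$.

\subsection{The sharp range of absolute boundedness}
We consider three settings and attach a number $h$ to each, with the convention $2/0=\infty$.
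\begin{enumerate}[label=(\alph*)]
\item $\Omega$ and $\lambda$ are arbitrary. Here $h=n-1$.
\item $\Omega$ is arbitrary, $n\ge2$ and $\lambda\equiv1$. Here $h=n-2$.
\item $D$ is an intersection of $N$ half-spaces and $\lambda\equiv1$. Here $h=0$.
\end{enumerate}

\begin{theorem}\label{T:main}
In each of these settings, the MBP is absolutely bounded on $L^p(\Omega,\lambda)$ whenever
\[
\bar p<2+\frac2h.
\]
The norm of $\bP^+$ is bounded in terms of $n$ and $p$ alone in {\rm(a)} and {\rm(b)}, and in terms of $n,p,N$ in {\rm(c)}.
\end{theorem}

Explicitly, the three ranges are
\[
\text{(a) }\ \frac{2n}{n+1}<p<\frac{2n}{n-1},\qquad
\text{(b) }\ \frac{2n-2}{n}<p<\frac{2n-2}{n-2},\qquad
\text{(c) }\ 1<p<\infty.
\]
The theorem of \cite{CE} is the case of (c) in which $D$ is a rational simplicial cone. Neither of the other two ranges can be enlarged, even by an endpoint.

\begin{theorem}\label{T:sharp}
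\begin{enumerate}[wide]
\item Let $n\ge3$ and $\lambda\equiv1$. On the bounded convex Reinhardt domain
\begin{equation}\label{E:convex}
\Big\{z\in\C^n:\ \sum_j|z_j|+\frac12\Big(\sum_j(|z_j|-1)^2\Big)^{1/2}<n\Big\},
\end{equation}
$\bP^+$ is bounded if and only if $\bar p<2+\frac2{n-2}$, and the MBP does not exist if $\bar p\ge3+\frac4{n-2}$. There is also a $C^\infty$-smoothly bounded pseudoconvex Reinhardt domain with both properties.
\item Let $n\ge2$. There is a continuous multi-radial plurisubharmonic function $\Phi$ on the unit polydisc such that, for $\lambda=e^{-\Phi}$, the operator $\bP^+$ is bounded if and only if $\bar p<2+\frac2{n-1}$.
\end{enumerate}
\end{theorem}

\subsection{Existence beyond absolute boundedness}
Cancellation in the kernel gives the projection itself a larger range.

\begin{theorem}\label{T:exist}
In each of the three settings, the MBP exists whenever $\bar p<3+\frac2h$.
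\end{theorem}

Combining this with Theorem~\ref{T:sharp} and letting $n\to\infty$, we obtain:

\begin{corollary}
The MBP of $A^p(\Omega)$ exists for all bounded pseudoconvex Reinhardt domains $\Omega$ of all dimensions if and only if $\frac32\le p\le3$.
\end{corollary}

For fixed $n\ge3$ and $3+\frac2{n-2}\le\bar p<3+\frac4{n-2}$, we do not decide whether the unweighted MBP always exists.

\subsection{Method and related work}
The exponents in setting (b) are familiar from one particular domain, the tube over the light cone. B\'ekoll\'e and Bonami \cite{BB} showed that its Bergman projection is absolutely bounded exactly for $\bar p<2+\frac2{n-2}$, and is unbounded for $\bar p\ge3+\frac4{n-2}$. Our unweighted counterexamples transplant their obstructions by rescaling. Boundedness on that tube for $\bar p<3+\frac2{n-2}$ is due to \cite{BBPR}, and the remaining gap was closed in \cite{BN} with the decoupling theorem of Bourgain and Demeter. Our Whitney decomposition of the frequencies, and its use in Section~\ref{S:exist}, are modeled on \cite{BBGR}.

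Those arguments use the transitive symmetry group of the cone. A general shadow has no symmetries, and we work instead with the logarithmic Laplace transform of a log-concave measure, using ideas from \cite{Kl,BE}. Sections~\ref{S:convex} and \ref{S:kernel} dominate $\bP^+$ by a positive operator built from the Legendre transform. Two estimates control this operator. The first is a volume bound, akin to the bounds on volume growth in Hilbert and Funk geometries \cite{VW,FVW}. The second, which is the main step, is a weighted $L^2$ inequality. We prove it in one dimension in Section~\ref{S:one}, and in all dimensions in Section~\ref{S:higher} by taking the Legendre transform one variable at a time. The counterexamples are in Section~\ref{S:sharp}.

\section{Convex potentials}\label{S:convex}

\subsection{The Legendre transform}
Let $\varphi:\R^n\to(-\infty,\infty]$ be convex and lower semicontinuous, and let $\varphi^*(\beta)=\sup_x(\beta\cdot x-\varphi(x))$. Denote the interiors of $\{\varphi<\infty\}$ and $\{\varphi^*<\infty\}$ by $D$ and $D^*$. We write $\varphi\in\Cv_n$ if both are nonempty. For such $\varphi$, set
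\begin{gather*}
G(x,\beta)=\varphi(x)+\varphi^*(\beta)-\beta\cdot x\ge0,\\
S(\beta,s)=\{x:G(x,\beta)\le s\},\qquad S^*(x,s)=\{\beta:G(x,\beta)\le s\}.
\end{gather*}
Since $\varphi^{**}=\varphi$, the variables $x$ and $\beta$ play symmetric roles. Whenever the last expression below is finite,
\begin{equation}\label{E:four}
\begin{split}
(\beta'-\beta)\cdot(y-x)&=G(y,\beta)+G(x,\beta')-G(x,\beta)-G(y,\beta')\\
&\le G(y,\beta)+G(x,\beta').
\end{split}
\end{equation}

It is standard that $\beta\in D^*$ if and only if $\varphi(x)-\beta\cdot x\to\infty$ as $|x|\to\infty$, and that this is equivalent to the finiteness of
\[
L(\beta)=\int e^{\beta\cdot x-\varphi(x)}\,dx.
\]
For $\beta\in D^*$, the sets $S(\beta,s)$ with $s>0$ are convex bodies, and $G(\cdot,\beta)$ vanishes at some point $x_0$. Define
\[
v(\beta)=\int e^{-G(x,\beta)}\,dx,\qquad
u_\beta(x)=\frac{e^{\beta\cdot x-\varphi(x)}}{L(\beta)}=\frac{e^{-G(x,\beta)}}{v(\beta)}.
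\]
For $s\ge1$, convexity gives $G(x_0+sy,\beta)\ge sG(x_0+y,\beta)$. Hence
\begin{equation}\label{E:dilate}
S(\beta,s)-x_0\subset s\big(S(\beta,1)-x_0\big),\qquad \int e^{-G(x,\beta)/s}dx\le s^nv(\beta),
\end{equation}
and the first of these shows that $v(\beta)\approx|S(\beta,1)|$.

\subsection{The covariance metric}
The probability density $u_\beta$ has barycenter $b(\beta)=\nabla\log L(\beta)\in D$ and covariance matrix $Q_\beta=\nabla^2\log L(\beta)>0$. In particular $b$ is injective on $D^*$. Put $|\zeta|_\gamma=|Q_\gamma^{1/2}\zeta|$ for $\zeta\in\C^n$, and $B(\gamma,r)=\{\beta\in\R^n:|\beta-\gamma|_\gamma<r\}$.

\begin{lemma}\label{L:cov}
There is $\rho=\rho(n)>0$ such that the following hold for all $\varphi\in\Cv_n$ and $\gamma\in D^*$.
\begin{enumerate}
\item $v(\gamma)^2\approx\det Q_\gamma$ and $G(b(\gamma),\gamma)\le2n$.
\item The function $M(\zeta)=e^{-\zeta\cdot b(\gamma)}L(\gamma+\zeta)/L(\gamma)$ is holomorphic on $\{|\zeta|_\gamma<\rho\}$, where it satisfies $|M-1|\le\frac12$.
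\item $B(\gamma,\rho)\subset D^*$, and $\frac12|\cdot|_\gamma\le|\cdot|_\beta\le2|\cdot|_\gamma$ for $\beta\in B(\gamma,\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A log-concave probability density $f$ with mean zero and identity covariance satisfies $f\le C$ everywhere and $f\ge c$ on $\{|x|\le\frac19\}$, with positive constants depending only on $n$ \cite[Theorem 5.14]{LV}. The convex set $\{f\ge c/e\}$ contains this ball and has volume at most $e/c$, so its diameter is bounded. Log-concavity then gives $f(x)\le C'e^{-c'|x|}$.

Apply this to the affine normalization of $u_\gamma$. Since $\sup u_\gamma=1/v(\gamma)$, we get $v(\gamma)^2\approx\det Q_\gamma$. In the normalized coordinates $M(\zeta)=\int e^{\zeta\cdot x}f\,dx$ is holomorphic and uniformly bounded on a fixed complex ball, with $M(0)=1$ and $\nabla^2\log M(0)=I$. Cauchy's estimates give (2) and (3). Finally, Jensen's inequality and \eqref{E:dilate} give $e^{G(b(\gamma),\gamma)/2}\le\int e^{G(x,\gamma)/2}u_\gamma\,dx\le2^n$.
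\end{proof}

\subsection{A partition of unity}
For $f\in C_c^\infty(\R^n)$ let $\widehat f(\tau)=(2\pi)^{-n}\int f(\beta)e^{i\beta\cdot\tau}d\beta$ and $\norm f_A=\int_{\R^n}|\widehat f|$. This norm is submultiplicative and invariant under affine changes of variable. By Poisson summation,
\begin{equation}\label{E:poisson}
\int_{\T^n}\Big|\sum_{\alpha\in\Z^n}f(p\alpha)e^{i\alpha\cdot\theta}\Big|\,d\theta\le\norm f_A.
\end{equation}

\begin{lemma}\label{L:partition}
There are ellipsoids $B_j=B(\gamma_j,\rho)\subset D^*$ and nonnegative functions $\omega_j\in C_c^\infty(B(\gamma_j,\rho/4))$ such that
\[
\sum_j\omega_j^2=1\ \text{ on }D^*,\qquad\sum_j1_{B_j}\lesssim1,\qquad\int_{B_j}v\,d\beta\approx1.
\]
Moreover, if $F(\beta)=(e^{\beta\cdot m}/L(\beta))^\sigma$ with $m\in\R^n$ and $0\le\sigma\le1$, then
\begin{equation}\label{E:cell}
\norm{\omega_jF}_A\lesssim\int_{B_j}Fv\,d\beta.
\end{equation}
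\end{lemma}

\begin{proof}
Choose a maximal disjoint family of ellipsoids $B(\gamma_j,\rho/40)$. By Lemma~\ref{L:cov}(3), the sets $B(\gamma_j,\rho/8)$ cover $D^*$. If $\beta\in B_j$, then $B(\gamma_j,\rho/40)$ lies in $B(\beta,3\rho)$ and has comparable volume, so the overlap is bounded. On $B_j$ we have $v\approx(\det Q_{\gamma_j})^{1/2}\approx|B_j|^{-1}$.

Let $\eta_j\in C_c^\infty(B(\gamma_j,\rho/4))$ be affine copies of one nonnegative bump function, equal to $1$ on $B(\gamma_j,\rho/8)$, and put $\omega_j=\eta_j(\sum_i\eta_i^2)^{-1/2}$. Use affine coordinates in which $\gamma_j=0$ and $|\cdot|_{\gamma_j}$ is Euclidean. By Lemma~\ref{L:cov}(3), each derivative of $\omega_j$ is bounded independently of $j$ and $\varphi$.

In these coordinates $F(\zeta)=F(0)e^{\zeta\cdot w}M(\zeta)^{-\sigma}$ for a real vector $w$. For complex $|\zeta|<\rho/2$, the number $|e^{\zeta\cdot w}|$ is at most the mean of $e^{\beta\cdot w}$ over the real ball of radius $\rho/2$ about $\operatorname{Re}\zeta$. Since $|M|\approx1$,
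\[
|F(\zeta)|\lesssim\frac1{|B_j|}\int_{B_j}F\,d\beta.
\]
By Cauchy's estimates, this mean also controls the derivatives of $\omega_jF$ up to order $n+1$, and therefore $\norm{\omega_jF}_A$. This is \eqref{E:cell}.
\end{proof}

\section{The Monomial Basis Kernel}\label{S:kernel}

\subsection{Logarithmic coordinates}
Write $z_j=e^{x_j+i\theta_j}$. Then $\lambda\,dV=e^{-\varphi(x)}dx\,d\theta$, where
\[
\varphi(x)=\Phi(e^{x_1},\dots,e^{x_n})-2\,\one\cdot x-n\log2\pi
\]
is finite and convex on the shadow $D$. Extend $\varphi$ to a lower semicontinuous convex function equal to $\infty$ off $\overline D$. It has an affine minorant, and $D$ lies in a translate of the negative orthant, so $\varphi\in\Cv_n$. When $\lambda\equiv1$, it is affine on $D$.

For $\alpha\in\cs$ we have $\norm{e_\alpha}_{p,\lambda}^p=L(p\alpha)$. The map $f\mapsto e^{-\varphi/p}f$ is an isometry of $L^p(\Omega,\lambda)$ onto $L^p(D\times\T^n)$. It carries the operators with kernels $K$ and $|K|$ to those with kernels $\cK(x,y,\theta-\theta')$ and $|\cK(x,y,\theta-\theta')|$, where
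\begin{equation}\label{E:logkernel}
\cK(x,y,\theta)=\sum_{\alpha\in\cs}u_{p\alpha}(x)^{1/p}\,u_{p\alpha}(y)^{1/q}\,e^{i\alpha\cdot\theta}.
\end{equation}

Let $J$ be the set of $j$ for which $\Omega$ meets $\{z_j=0\}$. Then
\[
\cs=\{\alpha\in\Z^n:\ p\alpha\in D^*,\ \alpha_j\ge0\text{ for }j\in J\}.
\]
If $j\in J$, then $\Omega$ contains a point at which only $z_j$ vanishes. As $\lambda$ is bounded below near that point, $L(p\alpha)<\infty$ forces $p\alpha_j>-2$. Thus
\begin{equation}\label{E:axes}
\alpha\in\Z^n,\quad p\alpha\in D^*,\quad j\in J\quad\Longrightarrow\quad\alpha_j\ge-1.
\end{equation}
Let $\Pi$ be the Fourier multiplier on $\T^n$ that deletes the frequencies with $\alpha_j=-1$ for some $j\in J$. It has norm at most $2^n$ on each $L^r(\T^n)$, $1\le r\le\infty$. By \eqref{E:axes}, it turns a sum over $\{\alpha:p\alpha\in D^*\}$ into the sum over $\cs$.

\subsection{Means over the torus}

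\begin{proposition}\label{P:mean}
For $x,y\in D$,
\[
\sup_{\alpha\in\cs}u_{p\alpha}(x)^{1/p}u_{p\alpha}(y)^{1/q}\le\int_{\T^n}|\cK(x,y,\theta)|\,d\theta\lesssim\int_{D^*}e^{-G(x,\beta)/p-G(y,\beta)/q}\,d\beta.
\]
\end{proposition}

\begin{proof}
The left side is a supremum of Fourier coefficients, which gives the first inequality. For the second, let $F(\beta)=u_\beta(x)^{1/p}u_\beta(y)^{1/q}$. This is a constant multiple of $e^{\beta\cdot m}/L(\beta)$ with $m=\frac xp+\frac yq$. By \eqref{E:cell} with $\sigma=0$ and $\sigma=1$,
\[
\sum_j\norm{\omega_j^2F}_A\le\sum_j\norm{\omega_j}_A\norm{\omega_jF}_A\lesssim\int_{D^*}Fv\,d\beta.
\]
The last integral is the one in the statement. It is a multiple of $\int e^{\beta\cdot m-\varphi^*(\beta)}d\beta$, so it is finite because $m\in D$. By \eqref{E:poisson}, the trigonometric polynomials with coefficients $(\omega_j^2F)(p\alpha)$ are summable in $L^1(\T^n)$. Applying $\Pi$ to their sum gives $\cK(x,y,\cdot)$.
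\end{proof}

\begin{remark}
When $D$ is bounded, the three quantities in Proposition~\ref{P:mean} are comparable, with constants that also depend on $\operatorname{diam}D$. Indeed, then $\cs=\Z^n$, and $\nabla\log F=m-b$ is bounded. So $\sup_\alpha F(p\alpha)$ is comparable to $\max F$, which is attained where $b(\beta)=m$. The functional Santal\'o inequality \cite{AKM} says that $\int e^{-\psi}\int e^{-\psi^*}\le(2\pi)^n$ if $e^{-\psi}$ has barycenter $0$. For $\psi(t)=\varphi(m+t)-\beta\cdot t$ it reads $\int Fv\le(2\pi)^n\max F$.

If also $\lambda\equiv1$, then $\int Fv=n!\,|(D-m)^\circ|$, where $^\circ$ denotes the polar set. For each such domain, therefore, $\bP^+$ is bounded if and only if the kernel $|(D-\frac xp-\frac yq)^\circ|$ defines a bounded operator on $L^p(D)$. \hfill$\lozenge$
\end{remark}

\section{The one dimensional case}\label{S:one}

Let $\varphi\in\Cv_1$. For $x\in D$ and $\beta\in D^*$, put $\ell(\beta)=|S(\beta,3)|$ and $\ell^*(x)=|S^*(x,3)|$. These lengths are positive and finite.

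\begin{lemma}\label{L:room}
If $G(x,\beta)\le1$ and $|t|\le1/\ell^*(x)$, then $G(x+t,\beta)\le2$. In particular, $\ell(\beta)\ell^*(x)\ge2$ whenever $G(x,\beta)\le1$.
\end{lemma}

\begin{proof}
From $\varphi=\varphi^{**}$ we get
\[
G(x+t,\beta)=G(x,\beta)+\sup_{\beta'}\big[(\beta'-\beta)t-G(x,\beta')\big].
\]
The bracket is at most $1$ if $|\beta'-\beta|\le\ell^*(x)$. The convex function $G(x,\cdot)$ is at most $1$ at $\beta$ and exceeds $3$ at all points farther than $\ell^*(x)$ from $\beta$. At those points, therefore, $G(x,\beta')\ge2|\beta'-\beta|/\ell^*(x)$, and the bracket is negative.
\end{proof}

\begin{lemma}\label{L:schur}
For $0\le a<\frac12$, the kernel
\[
\kappa(x,\beta)=1_{\{G(x,\beta)\le1\}}\big(\ell(\beta)\ell^*(x)\big)^a
\]
defines a bounded operator $L^2(D^*)\to L^2(D)$, with a bound depending only on $a$.
\end{lemma}

\begin{proof}
Fix $\beta$ and let $I=S(\beta,1)$. For $x$ in the interior of $I$, put $\delta=\dist(x,\partial I)$. Using \eqref{E:four} with $y=x\pm\delta$, we see that $|\beta'-\beta|\delta\le4$ for $\beta'\in S^*(x,3)$. Thus $\ell^*(x)\le8/\delta$. Since $a+\frac12<1$,
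\[
\int\kappa(x,\beta)\,\ell^*(x)^{1/2}dx\lesssim\ell(\beta)^a\int_I\dist(x,\partial I)^{-a-1/2}dx\lesssim\ell(\beta)^a|I|^{1/2-a}\le\ell(\beta)^{1/2}.
\]
By symmetry, $\int\kappa(x,\beta)\ell(\beta)^{1/2}d\beta\lesssim\ell^*(x)^{1/2}$. Schur's test completes the proof.
\end{proof}

\section{Estimates in higher dimensions}\label{S:higher}

In this section $\varphi$ is a general element of $\Cv_n$. Setting (a) imposes no condition on it. Setting (b) means that $n\ge2$ and $\varphi$ is affine on $D$. Setting (c) means that $\varphi$ is affine on $D$ and $D$ is an intersection of $N$ half-spaces.

For $x\in D$ and $\beta\in D^*$ with $G(x,\beta)\le1$, define the \emph{depth} of $x$ in $S(\beta,3)$ by
\[
d(x,\beta)=\max\big\{\eps\in[0,1]:\ x\in\eps y+(1-\eps)S(\beta,3)\text{ for every }y\in S(\beta,3)\big\}.
\]
We shall show that a negative power of the depth can be afforded in $L^2$, while a positive power suffices in $L^\infty$.

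\subsection{The $L^2$ estimate}

\begin{proposition}\label{P:L2}
For $0\le a<\frac12$, the kernel $1_{\{G\le1\}}\,d^{-a}$ defines a bounded operator $L^2(D^*)\to L^2(D)$, with a bound depending only on $n$ and $a$.
\end{proposition}

\begin{proof}
\emph{Step 1: splitting $G$.} For $x\in D$, $\beta\in D^*$ and $0\le k\le n$, let
\[
\varphi_k(\beta_{\le k};x_{>k})=\min_{y_1,\dots,y_k}\Big[\varphi(y_1,\dots,y_k,x_{k+1},\dots,x_n)-\sum_{j\le k}\beta_jy_j\Big].
\]
The minimum is finite and attained, since $\varphi(y)-\beta\cdot y$ has compact sublevel sets. Note that $\varphi_0=\varphi$ and $\varphi_n=-\varphi^*$.

For $k\ge1$, freeze $(\beta_{<k},x_{>k})$ and consider $\psi(t)=\varphi_{k-1}(\beta_{<k};t,x_{>k})$. This function is convex, lower semicontinuous and finite near $x_k$, and $\psi(t)-\beta_kt\to\infty$ as $|t|\to\infty$. So $\psi\in\Cv_1$, and Section~\ref{S:one} applies to it at the point $(x_k,\beta_k)$. Denote its associated functions by $G_k,\ell_k,\ell_k^*,\kappa_k$, suppressing the frozen variables. As $\psi^*(\beta_k)=-\varphi_k$, we have $G_k(x_k,\beta_k)=\varphi_{k-1}-\varphi_k-\beta_kx_k$. The sum telescopes:
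\begin{equation}\label{E:split}
G(x,\beta)=\sum_{k=1}^nG_k(x_k,\beta_k).
\end{equation}
In the same way,
\begin{equation}\label{E:fiber}
\min_{y_{<k}}G\big((y_{<k},t,x_{>k}),\beta\big)=G_k(t,\beta_k)+\sum_{j>k}G_j(x_j,\beta_j).
\end{equation}

\emph{Step 2: a lower bound for the depth.} Suppose $G(x,\beta)\le1$. Then each term of \eqref{E:split} is at most $1$. Put $\eps_k=(2\ell_k(\beta_k)\ell_k^*(x_k))^{-1}$, so that $\eps_k\le\frac14$ by Lemma~\ref{L:room}. We claim that
\begin{equation}\label{E:depth}
d(x,\beta)\ge\eps_1\cdots\eps_n.
\end{equation}
Let $y\in S:=S(\beta,3)$. Starting from $y^n=y$, we construct $y^{n-1},\dots,y^0\in S$ such that $y^k$ agrees with $x$ in the coordinates $j>k$.

Given $y^k$, let $t$ be its $k$-th coordinate. By \eqref{E:fiber}, $G_k(t,\beta_k)\le3$, so $|t-x_k|\le\ell_k(\beta_k)$. Define $t'$ by $x_k=\eps_kt+(1-\eps_k)t'$. Then
\[
|t'-x_k|\le2\eps_k\ell_k(\beta_k)=1/\ell_k^*(x_k),
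\]
and Lemma~\ref{L:room} gives $G_k(t',\beta_k)\le2$. By \eqref{E:fiber} there is a point $w^k\in S$ whose last coordinates are $(t',x_{>k})$. Set $y^{k-1}=\eps_ky^k+(1-\eps_k)w^k$.

At the end, $x=y^0$ is a convex combination of $y,w^1,\dots,w^n$ in which $y$ has coefficient $\eps_1\cdots\eps_n$. This proves \eqref{E:depth}.

\emph{Step 3: factoring the operator.} By \eqref{E:split} and \eqref{E:depth},
\[
1_{\{G\le1\}}\,d^{-a}\le2^{na}\,\kappa_1\kappa_2\cdots\kappa_n.
\]
The factor $\kappa_k$ depends only on $(\beta_{\le k},x_{\ge k})$. Extend it by zero to those values of these variables that do not come from a point of $D^*\times D$. Define
\[
V_kf(\beta_{<k},x_k,x_{>k})=\int\kappa_k\,f(\beta_{<k},\beta_k,x_{>k})\,d\beta_k.
\]
The bound in Lemma~\ref{L:schur} is uniform in the frozen variables, so $V_k$ is bounded on $L^2(\R^n)$ by Fubini's theorem. Integrating in the order $\beta_n,\dots,\beta_1$, we see that $\kappa_1\cdots\kappa_n$ is the kernel of $V_1V_2\cdots V_n$.
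\end{proof}

\subsection{The volume estimate}
We use the following elementary fact. If $U\subset\R^n$ is convex and $B$ is a Euclidean ball of radius $r$, then
\begin{equation}\label{E:shell}
|\{y\in U\cap B:\dist(y,\partial U)\le\delta\}|\lesssim\delta r^{n-1}.
\end{equation}
Indeed, these points are within $\delta$ of the boundary of the convex set $U\cap B$, whose surface area is at most that of $B$.

\begin{proposition}\label{P:volume}
In each of the three settings, if $\sigma>h/2$, then
\[
\sup_{x\in D}\int_{S^*(x,1)}d(x,\beta)^\sigma\,v(\beta)\,d\beta\lesssim1.
\]
\end{proposition}

\begin{proof}
Fix $x$ and put $Y=S^*(x,1)$, a convex body whose interior lies in $D^*$. A linear change of $x$, together with the dual change of $\beta$, preserves $G$, $d$ and $v\,d\beta$. By John's theorem we may thus assume that $Y$ contains the Euclidean ball of radius $1$ about some $\beta_0$ and lies in the concentric ball of radius $n$.

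For $\beta$ in the interior of $Y$, let $R(\beta)=\max\{|y-x|:y\in S(\beta,3)\}$. By \eqref{E:four},
\begin{equation}\label{E:polar}
(\beta'-\beta)\cdot(y-x)\le4\qquad\text{for }\beta'\in Y,\ y\in S(\beta,3).
\end{equation}
Hence $R(\beta)\dist(\beta,\partial Y)\le4$. Next write $d=d(x,\beta)$. For $y\in S(\beta,3)$, the point $x-\frac d{1-d}(y-x)$ also lies in $S(\beta,3)$. Applying \eqref{E:polar} to both points shows that $\beta'\cdot(y-x)$ varies by at most $4/d$ as $\beta'$ ranges over $Y$. Since $Y$ contains a unit ball, $R(\beta)\,d\le2$. Finally, Lemma~\ref{L:cov}(1) and \eqref{E:dilate} give $|b(\beta)-x|\lesssim R(\beta)$.

For $t=1,2,4,\dots$ let $E_t=\{\beta\in\operatorname{int}Y:t\le1+R(\beta)<2t\}$. We have shown that
\begin{equation}\label{E:Et}
d(x,\beta)\lesssim t^{-1},\qquad\dist(\beta,\partial Y)\lesssim t^{-1},\qquad|b(\beta)-x|\lesssim t\qquad(\beta\in E_t).
\end{equation}
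It therefore suffices to prove
\begin{equation}\label{E:count}
\int_{E_t}v\,d\beta\lesssim t^{h/2}(\log2t)^n.
\end{equation}
The map $b$ is injective, with Jacobian $\det Q_\beta\approx v^2$. So by the Cauchy--Schwarz inequality, every measurable $E\subset D^*$ satisfies
\begin{equation}\label{E:CS}
\int_Ev\,d\beta\lesssim|E|^{1/2}\,|b(E)|^{1/2}.
\end{equation}

\emph{Setting {\rm(a)}.} By \eqref{E:Et} and \eqref{E:shell}, $|E_t|\lesssim t^{-1}$ and $|b(E_t)|\lesssim t^n$. Now \eqref{E:CS} gives \eqref{E:count} with $h=n-1$.

\emph{Setting {\rm(b)}.} Subtracting an affine function from $\varphi$ only translates $\beta$, so we may assume $\varphi=0$ on $D$. Then
\[
G(y,\beta)=\sup_{y'\in D}\beta\cdot(y'-y)\qquad(y\in D).
\]
In particular $0\in Y$, so $|\beta|\le2n$ on $Y$. The inequality $G(b(\beta),\beta)\le2n$ places $b(\beta)$ within $2n/|\beta|$ of a hyperplane that misses $D$. Hence $\dist(b(\beta),\partial D)\le2n/|\beta|$.

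By \eqref{E:CS}, the part of $E_t$ where $|\beta|<1/t$ contributes $\lesssim(t^{-n}t^n)^{1/2}=1$. The rest is covered by $O(\log2t)$ sets $E=E_t\cap\{r\le|\beta|<2r\}$ with $1/t\le r\le2n$. Applying \eqref{E:shell} to $Y$ and to $D$, we find
\[
|E|\lesssim r^{n-1}/t,\qquad|b(E)|\lesssim t^{n-1}/r.
\]
Each such set contributes $\lesssim(rt)^{(n-2)/2}\lesssim t^{(n-2)/2}$, as required.

\emph{Setting {\rm(c)}.} Again take $\varphi=0$ on $D$. Then $Y=(D-x)^\circ$ is the convex hull of at most $N+1$ points, so the number of its facets is bounded in terms of $n$ and $N$. Let $\nu_i$ be their outer unit normals, and let $\delta_i(\beta)$ be the distance from $\beta\in Y$ to the hyperplane of the $i$-th facet. Thus $0\le\delta_i\le2n$ and $\delta_i(\beta_0)\ge1$.

Let $\beta\in E_t$ and $y\in S(\beta,3)$. By linear programming duality, $y-x=\sum_{i\in I}a_i\nu_i$, where $(\nu_i)_{i\in I}$ is a basis of $\R^n$, the $a_i$ are nonnegative, and
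\[
\sum_{i\in I}a_i\delta_i(\gamma)=\max_{\beta'\in Y}\,(\beta'-\gamma)\cdot(y-x)\qquad(\gamma\in Y).
\]
Taking $\gamma=\beta$ gives $\sum a_i\delta_i(\beta)\le4$, and taking $\gamma=\beta_0$ gives $\sum a_i\le2nt$. So $a_i\lesssim(\delta_i(\beta)+1/t)^{-1}$. This covers $S(\beta,3)$ by parallelepipeds, one for each $I$, and yields
\[
v(\beta)\lesssim\sum_I|\det(\nu_i)_{i\in I}|\prod_{i\in I}\frac1{\delta_i(\beta)+1/t}.
\]
Using $(\delta_i)_{i\in I}$ as coordinates, we see that each term has integral at most $\log^n(1+2nt)$ over $Y$. This is \eqref{E:count} with $h=0$.
\end{proof}

\subsection{$L^r$-boundedness of the positive operators}
For $1\le r<\infty$ define
\[
A_rf(x)=\int_{D^*}e^{-G(x,\beta)/r}\,v(\beta)^{1-2/r}f(\beta)\,d\beta.
\]

\begin{proposition}\label{P:Ar}
In each of the three settings, $\norm{A_rf}_{L^r(D)}\lesssim\norm f_{L^r(D^*)}$ for $1\le r<2+\frac2h$.
\end{proposition}

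\begin{proof}
For $g\ge0$ and $s\ge1$ let $H_sg(x)=\int_{S^*(x,s)}gv\,d\beta$. We first show that
\begin{equation}\label{E:H}
\int_D(H_1g)^r\,dx\lesssim\int_{D^*}g^rv^2\,d\beta.
\end{equation}
For $r=1$ this follows from $|S(\beta,1)|\approx v(\beta)$. For $2<r<2+\frac2h$, choose $a<\frac12$ such that $\sigma=\frac{2a}{r-2}>\frac h2$. H\"older's inequality gives
\[
(H_1g(x))^r\le\Big(\int_{S^*(x,1)}d^{-a}\,g^{r/2}v\,d\beta\Big)^2\Big(\int_{S^*(x,1)}d^\sigma v\,d\beta\Big)^{r-2}.
\]
Proposition~\ref{P:volume} bounds the second factor. Proposition~\ref{P:L2}, applied to $g^{r/2}v$, then gives \eqref{E:H}. The range $1<r\le2$ follows by interpolation.

The function $\varphi/s$ belongs to the same setting as $\varphi$. For it, $G(x,\beta)$ is replaced by $G(x,s\beta)/s$, and by \eqref{E:dilate}, $v(\beta)$ is replaced by a number between $v(s\beta)$ and $s^nv(s\beta)$. So \eqref{E:H} for $\varphi/s$ yields
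\[
\norm{H_sg}_{L^r(D)}\lesssim s^{2n}\norm g_{L^r(v^2d\beta)}.
\]
With $g=v^{-2/r}|f|$ we have $|A_rf|\le\sum_{s=1}^\infty e^{-(s-1)/r}H_sg$, and the result follows.
\end{proof}

\section{Boundedness of the Monomial Basis Projection}\label{S:exist}

We return to the function $\varphi$ of Section~\ref{S:kernel} and work in $L^p(D\times\T^n)$.

\subsection{Existence}

\begin{proof}[Proof of Theorem~\ref{T:exist}]
Let $r\in\{p,q\}$, $s=\min\{p,q\}$ and $t=r/s$. Then $t$ is $1$ or $\bar p-1$, so $1\le t<2+\frac2h$.

If $g_j\in L^r(\T^n)$ has spectrum in $\{\alpha:p\alpha\in\operatorname{supp}\omega_j\}$, then
\begin{equation}\label{E:orth}
\Big\lVert\sum_jg_j\Big\rVert_r^s\lesssim\sum_j\norm{g_j}_r^s.
\end{equation}
To see this, take affine copies $\widetilde\omega_j\in C_c^\infty(B_j)$ of a fixed bump function, equal to $1$ on $\operatorname{supp}\omega_j$. Let $W_j$ be the multiplier with symbol $\widetilde\omega_j(p\alpha)$. The map $(g_j)\mapsto\sum W_jg_j$ is bounded $\ell^2(L^2)\to L^2$ by bounded overlap. It is bounded $\ell^1(L^1)\to L^1$ and $\ell^1(L^\infty)\to L^\infty$ by \eqref{E:poisson}. Interpolation gives \eqref{E:orth}.

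For $x\in D$, let $U^r_{j,x}$ be the multiplier on $\T^n$ with symbol $\omega_j(p\alpha)u_{p\alpha}(x)^{1/r}$. By \eqref{E:poisson}, \eqref{E:cell} and H\"older's inequality, its norm on $L^r(\T^n)$ satisfies
\[
\norm{U^r_{j,x}}^s\lesssim\Big(\int_{B_j}u_\beta(x)^{1/r}v\,d\beta\Big)^s\lesssim\int_{B_j}e^{-G(x,\beta)/t}\,v^{1-1/t}\,d\beta.
\]
Given finitely many $f_j\in L^r(\T^n)$, put $g=v^{1/t}\sum_j\norm{f_j}_r^s1_{B_j}$. Then \eqref{E:orth} gives $\norm{\sum_jU^r_{j,x}f_j}_r^s\lesssim A_tg(x)$. By Proposition~\ref{P:Ar} and Lemma~\ref{L:partition},
\[
\int_D\Big\lVert\sum_jU^r_{j,x}f_j\Big\rVert_r^r\,dx\lesssim\norm g_t^t\lesssim\sum_j\norm{f_j}_r^r.
\]
Thus $U_r:(f_j)\mapsto\sum_jU^r_{j,x}f_j$ is bounded from $\ell^r(L^r(\T^n))$ to $L^r(D\times\T^n)$.

It follows that $T=\Pi\,U_pU_q^*$ is bounded on $L^p(D\times\T^n)$. Since $\sum\omega_j^2=1$, the $\alpha$-th term in the Fourier series of $Tf(x,\cdot)$ vanishes for $\alpha\notin\cs$, and for $\alpha\in\cs$ it is
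\[
u_{p\alpha}(x)^{1/p}e^{i\alpha\cdot\theta}\int_{D\times\T^n}f(y,\theta')\,u_{p\alpha}(y)^{1/q}e^{-i\alpha\cdot\theta'}\,dy\,d\theta'.
\]
In the original coordinates this is $\widetilde a_\alpha(f)e_\alpha$. By M.~Riesz's theorem in $\theta$ and dominated convergence in $x$, the square partial sums converge to $Tf$ in $L^p$. Hence \eqref{E:MBP} converges in norm.
\end{proof}

\subsection{Absolute boundedness}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The MBP exists by Theorem~\ref{T:exist}. For $f\in L^p(D\times\T^n)$, let $g(y)=\norm{f(y,\cdot)}_{L^p(\T^n)}$. The inequalities of Minkowski and Young, together with Proposition~\ref{P:mean}, give
\[
\norm{\bP^+f(x,\cdot)}_{L^p(\T^n)}\lesssim\int_D\int_{D^*}e^{-G(x,\beta)/p-G(y,\beta)/q}\,g(y)\,d\beta\,dy=A_pA_q^*g(x).
\]
The powers of $v$ cancel in the last expression because $(1-\frac2p)+(1-\frac2q)=0$. Both $p$ and $q$ are less than $2+\frac2h$. So by Proposition~\ref{P:Ar}, the operators $A_q^*:L^p(D)\to L^p(D^*)$ and $A_p:L^p(D^*)\to L^p(D)$ are bounded, with the stated dependence of constants.
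\end{proof}

\section{Sharpness of the ranges}\label{S:sharp}

\subsection{Rescaled limits}
Call $\varphi_\infty\in\Cv_n$ a \emph{rescaled limit} of $\varphi$ if there are invertible matrices $T_k\to0$, vectors $a_k,\beta_k$ and numbers $c_k$ such that
\[
\varphi_k(\xi):=\varphi(a_k+T_k\xi)-\beta_k\cdot\xi-c_k\longrightarrow\varphi_\infty(\xi)\qquad\text{for all }\xi\notin\partial D_\infty.
\]
In this section the index $k$ or $\infty$ marks objects attached to $\varphi_k$ or $\varphi_\infty$. For convex functions, this convergence implies that $\varphi_k\to\varphi_\infty$ locally uniformly on $D_\infty$ and $\varphi_k^*\to\varphi_\infty^*$ locally uniformly on $D_\infty^*$ \cite[Theorems 7.17 and 11.34]{RW}. Consequently
\begin{equation}\label{E:Lconv}
\gamma_k\to\gamma\quad\Longrightarrow\quad L_k(\gamma_k)\to L_\infty(\gamma)\in(0,\infty].
\end{equation}
For $\gamma\notin D_\infty^*$ this is Fatou's lemma. For $\gamma\in D_\infty^*$, the upper bound for $\varphi_k^*$ near $\gamma$ gives $\varphi_k(\xi)\ge\gamma\cdot\xi+\delta|\xi|-C$ for some $\delta>0$ and all large $k$, and dominated convergence applies.

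Under the rescaling, the index $\alpha$ corresponds to $\beta=pT_k^t\alpha-\beta_k$, in the sense that
\begin{equation}\label{E:rescale}
|\det T_k|\,u_{p\alpha}(a_k+T_k\xi)=u^k_\beta(\xi).
\end{equation}
As $\alpha$ runs over $\Z^n$, these points $\beta$ form a shifted lattice whose mesh tends to zero. Let $\Lambda_k$ be the part coming from $\cs$. For large $k$, all the lattice points in a given compact subset of $D_\infty^*$ belong to $\Lambda_k$. Indeed, both $p\alpha$ and $p(\alpha-\one)$ then lie in $D^*$, so $\alpha\in\cs$ by \eqref{E:axes}.

\begin{lemma}\label{L:limit}
If $\bP^+$ is bounded and $\varphi_\infty$ is a rescaled limit of $\varphi$, then the kernel
\[
\mathcal M(\xi,\eta)=\sup_{\beta\in D_\infty^*}u_\beta^\infty(\xi)^{1/p}\,u_\beta^\infty(\eta)^{1/q}
\]
defines a bounded operator on $L^p(D_\infty)$.
\end{lemma}

\begin{proof}
Apply $\bP^+$ to functions independent of $\theta$. By Proposition~\ref{P:mean} and \eqref{E:rescale}, the kernels $\sup_{\beta\in\Lambda_k}u^k_\beta(\xi)^{1/p}u^k_\beta(\eta)^{1/q}$ have operator norm at most $\norm{\bP^+}$. By \eqref{E:Lconv}, their lower limit on $D_\infty\times D_\infty$ is at least $\mathcal M$. Now use Fatou's lemma.
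\end{proof}

\subsection{Two models}
Write $\xi=(\xi',\xi_n)$. Let $\Gamma=\{\xi_n>|\xi'|\}$ be the light cone, $\mathbf e=(0,\dots,0,1)$, and $\Delta(\zeta)=\zeta_n^2-\zeta_1^2-\dots-\zeta_{n-1}^2$. We use the classical formula \cite[Chapter VII]{FK}
\begin{equation}\label{E:gamma}
\int_\Gamma e^{-\beta\cdot\zeta}\Delta(\beta)^s\,d\beta=c_{n,s}\,\Delta(\zeta)^{-s-n/2},\qquad s\ge0,\quad\operatorname{Re}\zeta\in\Gamma,
\end{equation}
where $c_{n,s}>0$.

\begin{proposition}\label{P:norm}
Let $n\ge2$ and suppose that $|\xi|$ is a rescaled limit of $\varphi$. If $\bP^+$ is bounded, then $\bar p<2+\frac2{n-1}$.
\end{proposition}

\begin{proof}
Formula \eqref{E:gamma} in dimension $n+1$, with $s=0$, gives $L_\infty(\beta)=c(1-|\beta|^2)^{-(n+1)/2}$ for $|\beta|<1$. For $|\xi|\ge2$ and $|\eta|\le1$, the choice $\beta=(1-|\xi|^{-1})\xi/|\xi|$ shows that $\mathcal M(\xi,\eta)$ and $\mathcal M(\eta,\xi)$ are both $\gtrsim|\xi|^{-(n+1)/2}$. Apply the operator of Lemma~\ref{L:limit} and its adjoint to the indicator function of the unit ball. It follows that $\min\{p,q\}>\frac{2n}{n+1}$, which is the claim.
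\end{proof}

\begin{proposition}\label{P:cone}
Let $n\ge3$ and $\lambda\equiv1$. Suppose there are $a_k$ and invertible $T_k\to0$ such that $a_k+T_k\xi$ eventually lies in $D$ for each $\xi\in\Gamma$, and eventually lies outside $\overline D$ for each $\xi\notin\overline\Gamma$.
\begin{enumerate}
\item If $\bP^+$ is bounded, then $\bar p<2+\frac2{n-2}$.
\item If the MBP exists, then $\bar p<3+\frac4{n-2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\beta_k,c_k$ so that $\varphi_k=0$ on $D_k$. The function equal to $0$ on $\overline\Gamma$ and to $\infty$ elsewhere is then a rescaled limit. We have $D_\infty^*=-\Gamma$ and $L_\infty=c\Delta^{-n/2}$ there.

(1) Put $m=\frac\xi p+\frac\eta q$ and take $\beta=(m',-m_n)/\Delta(m)$. Then $\beta\cdot m=-1$ and $\Delta(\beta)=1/\Delta(m)$, so $\mathcal M(\xi,\eta)\gtrsim\Delta(m)^{-n/2}$. Consequently, if
\[
|\eta-\mathbf e|<\tfrac12,\qquad|\xi'|>1,\qquad0<\xi_n-|\xi'|<1,
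\]
then $\mathcal M(\xi,\eta)$ and $\mathcal M(\eta,\xi)$ are both $\gtrsim|\xi'|^{-n/2}$. Testing as in the previous proof gives $\frac n2\min\{p,q\}>n-1$, which is the claim.

(2) In \eqref{E:logkernel} substitute $x=a_k+T_k\xi$, $y=a_k+T_k\eta$ and $\theta=T_k\tau$. By \eqref{E:rescale},
\[
|\det T_k|^2\,\cK(x,y,\theta)=e^{i\beta_k\cdot\tau/p}\,Z_k\Big(\frac{\xi+i\tau}p+\frac\eta q\Big),\qquad Z_k(\zeta)=|\det T_k|\sum_{\beta\in\Lambda_k}\frac{e^{\beta\cdot\zeta}}{L_k(\beta)}.
\]
If $\operatorname{Re}\zeta$ stays in a compact subset of $\Gamma$, then for large $k$ the set $D_k$ contains a ball of fixed radius about it. Hence $|e^{\beta\cdot\zeta}|/L_k(\beta)\le Ce^{-\delta|\beta|}$ for some $\delta>0$. By \eqref{E:Lconv} and \eqref{E:gamma}, the Riemann sums $Z_k$ converge, locally boundedly on $\Gamma+i\R^n$, to a positive multiple of $\Delta^{-n}$.

For large $k$, the map $\tau\mapsto T_k\tau\in\T^n$ is injective on any given compact set. The unimodular factor above can be absorbed into the test functions. So the boundedness of $\bP$ implies that the kernel
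\[
\Delta\Big(\frac{\xi+i\tau}p+\frac\eta q-\frac{i\tau_1}p\Big)^{-n},\qquad(\xi,\tau),\ (\eta,\tau_1)\in\Gamma\times\R^n,
\]
satisfies an $L^p$ estimate on compactly supported test functions. Apply it to a bump that is radial in the complex variable $\frac\eta q-\frac{i\tau_1}p$ about $\mathbf e$. Apply its transpose to a bump that is radial in $\frac{\xi+i\tau}p$ about $\mathbf e$. The mean value property shows that
\[
\Delta(\zeta+\mathbf e)^{-n}\in L^r(\Gamma+i\R^n)\qquad\text{for }r=p\text{ and }r=q.
\]

For large dyadic $R$, consider the points $\zeta=\xi+i\tau$ such that $|\xi'|,|\tau'|\in(R,2R)$, both $\xi_n-|\xi'|$ and $\tau_n-|\tau'|$ lie in $(0,1)$, and the angle between $\xi'$ and $\tau'$ is less than $R^{-1/2}$. These sets are disjoint and have volume $\approx R^{(3n-2)/2}$. On them,
\[
\Delta(\zeta+\mathbf e)=\Delta(\xi+\mathbf e)-\Delta(\tau)+2i\big((\xi_n+1)\tau_n-\xi'\cdot\tau'\big)=O(R).
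\]
Summing over $R$ gives $n\min\{p,q\}>\frac{3n-2}2$, which is the claim.
\end{proof}

\subsection{The examples}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
The positive statements follow from Theorem~\ref{T:main}. It remains to produce the two models as limits.

\emph{The convex domain.} The function $t\mapsto\one\cdot t+\frac12|t-\one|$ is convex and increasing in each variable, so \eqref{E:convex} is convex. It is clearly bounded. Its shadow is
\[
D=\{x:\ \one\cdot(e^x-\one)+\tfrac12|e^x-\one|<0\},\qquad e^x=(e^{x_1},\dots,e^{x_n}).
\]
The defining function equals $\one\cdot x+\frac12|x|+O(|x|^2)$ near $0$. The set $\{\one\cdot x+\frac12|x|<0\}$ is a circular cone, so it is $T\Gamma$ for an invertible matrix $T$. Proposition~\ref{P:cone} applies with $a_k=0$ and $T_k=T/k$.

\emph{The smooth domain.} Fix a unit vector $w\in\R^{n-1}$ and let
\[
\psi(x')=\max\{0,\ |x'-w|+2x'\cdot w-\tfrac32\}.
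\]
This function is convex and $3$-Lipschitz, and it vanishes for $|x'|\le\frac16$. Also $\psi(w+\xi')=\frac12+|\xi'|+2\xi'\cdot w$ for $|\xi'|\le\frac12$. Mollifying at scale $1/(100k^2)$ gives smooth convex functions $\psi_k$ that vanish for $|x'|\le\frac17$ and satisfy $0\le\psi_k(x')\le3|x'|$ and $|\psi_k-\psi|\le k^{-2}$. Let
\[
\Psi(x')=\sum_{k\ge1}\eps_k\psi_k(10^kx'),
\]
where $\eps_k>0$ decreases so fast that the series converges in $C^\infty$ and $\sum_{j>k}10^j\eps_j\le\eps_k/k^2$. Take a smooth convex function $\chi$ on $\R$ that is zero on $(-\infty,1]$ and positive on $(1,\infty)$. Set
\[
D=\{x:\ \Psi(x')+\chi(|x|^2)-x_n<0\}.
\]
Define $x=a_k+T_k\xi$ by
\[
x'=10^{-k}\Big(w+\frac{\xi'}k\Big),\qquad x_n=\eps_k\Big(\frac12+\frac{\xi_n+2\xi'\cdot w}k\Big).
\]
Fix $\xi$ and let $k$ be large. Then $\chi(|x|^2)=0$, the terms of $\Psi(x')$ with index below $k$ vanish, and those with index above $k$ total at most $\eps_k/k^2$. Hence
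\[
\Psi(x')-x_n=\frac{\eps_k}k\big(|\xi'|-\xi_n+O(1/k)\big).
\]
In particular $D$ is nonempty. It is convex, and it is bounded because $\chi(|x|^2)$ grows at least quadratically. Its convex defining function has no critical point on $\partial D$, since it takes negative values. So $D$ is the shadow of a smoothly bounded pseudoconvex Reinhardt domain that is relatively compact in $(\C\setminus\{0\})^n$, and Proposition~\ref{P:cone} applies.

\emph{The weight.} Now $D=(-\infty,0)^n$. Put
\[
\psi(\xi)=\max\{0,\ 1+|\xi|+2\,\one\cdot\xi\},\qquad\Psi(x)=\sum_{k\ge1}k!\,\psi(10^kx+\one).
\]
On $D$, the $k$-th term vanishes when $10^k\sum_j|x_j|\ge4n$. So the sum is locally finite and convex, and it vanishes when $\sum_j|x_j|\ge n$. Therefore $\Phi(z)=\Psi(\log|z_1|,\dots,\log|z_n|)$, extended by zero to the coordinate hyperplanes, is continuous and plurisubharmonic on the polydisc.

Let $x=10^{-k}(-\one+\xi/k!)$, with $\xi$ fixed and $k$ large. The $k$-th term equals $k!+|\xi|+2\,\one\cdot\xi$, and the later terms vanish. The sum of the earlier terms differs from its value at $\xi=0$ by $O(|\xi|\sum_{j<k}j!/k!)$, which tends to $0$. Thus $|\xi|$ is a rescaled limit of $\varphi$, and Proposition~\ref{P:norm} applies.
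\end{proof}

\section{Duality and comparison with the Bergman projection}

\subsection{Dual spaces}
Let $\chi_p(z)=(z_1|z_1|^{p-2},\dots,z_n|z_n|^{p-2})$ and $\eta_q(\zeta)=(q-1)^n|\zeta_1\cdots\zeta_n|^{2q-4}$. It is shown in \cite[Section 7.2]{CE} that, whenever the unweighted MBP is absolutely bounded, the pairing $(f,g)\mapsto\int_\Omega f\,\overline{g\circ\chi_p}\,dV$ identifies the dual of $A^p(\Omega)$ with $A^q(\chi_p(\Omega),\eta_q)$. Theorem~\ref{T:main} therefore gives:

\begin{corollary}
Let $\Omega\subset\C^n$, $n\ge2$, be a bounded pseudoconvex Reinhardt domain. Then
\[
A^p(\Omega)'\simeq A^q(\chi_p(\Omega),\eta_q)\qquad\text{for }\ \frac{2n-2}n<p<\frac{2n-2}{n-2}.
\]
If $n=2$, or if the logarithmic shadow of $\Omega$ is a polyhedron, this holds for all $1<p<\infty$.
\end{corollary}

\subsection{The Bergman projection}
For $p=2$ the MBP is the Bergman projection. So Theorem~\ref{T:main} shows that the weighted Bergman projection is absolutely bounded on $L^2(\Omega,\lambda)$ for all our domains and weights, with a bound depending only on $n$.

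For $p\ne2$ the two operators can behave very differently. The Bergman projection is unbounded on $L^p$ for every $p\ne2$ on the irrational Hartogs triangles \cite{EM}, and on the unit disc with the weight $\exp(-1/(1-|z|^2))$ \cite{Do}. Both examples fall under Theorem~\ref{T:main} with $h=0$, so their Monomial Basis Projections are absolutely bounded for every $1<p<\infty$.

\begin{thebibliography}{BBGR04}

\bibitem[AKM04]{AKM} S.~Artstein-Avidan, B.~Klartag and V.~Milman. The Santal\'o point of a function, and a functional form of the Santal\'o inequality. \emph{Mathematika} 51 (2004), 33--48.

\bibitem[BB95]{BB} D.~B\'ekoll\'e and A.~Bonami. Estimates for the Bergman and Szeg\H{o} projections in two symmetric domains of $\C^n$. \emph{Colloq. Math.} 68 (1995), 81--100.

\bibitem[BBGR04]{BBGR} D.~B\'ekoll\'e, A.~Bonami, G.~Garrig\'os and F.~Ricci. Littlewood--Paley decompositions related to symmetric cones and Bergman projections in tube domains. \emph{Proc. London Math. Soc.} 89 (2004), 317--360.

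\bibitem[BBPR01]{BBPR} D.~B\'ekoll\'e, A.~Bonami, M.~M. Peloso and F.~Ricci. Boundedness of Bergman projections on tube domains over light cones. \emph{Math. Z.} 237 (2001), 31--59.

\bibitem[BE19]{BE} S.~Bubeck and R.~Eldan. The entropic barrier: exponential families, log-concave geometry, and self-concordance. \emph{Math. Oper. Res.} 44 (2019), 264--276.

\bibitem[BG26]{BG} S.~Bhat and S.~Gehlawat. Stability of the Monomial Basis Kernel of Reinhardt domains. arXiv:2605.09390.

\bibitem[BN15]{BN} A.~Bonami and C.~Nana. Some questions related to the Bergman projection in symmetric domains. \emph{Adv. Pure Appl. Math.} 6 (2015), 191--197.

\bibitem[CE23]{CE} D.~Chakrabarti and L.~D. Edholm. Projections onto $L^p$-Bergman spaces of Reinhardt domains. arXiv:2303.10005.

\bibitem[CZ16]{CZ} D.~Chakrabarti and Y.~E. Zeytuncu. $L^p$ mapping properties of the Bergman projection on the Hartogs triangle. \emph{Proc. Amer. Math. Soc.} 144 (2016), 1643--1653.

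\bibitem[Dos04]{Do} M.~R. Dostani\'c. Unboundedness of the Bergman projections on $L^p$ spaces with exponential weights. \emph{Proc. Edinb. Math. Soc.} 47 (2004), 111--117.

\bibitem[EM17]{EM} L.~D. Edholm and J.~D. McNeal. Bergman subspaces and subkernels: degenerate $L^p$ mapping and zeroes. \emph{J. Geom. Anal.} 27 (2017), 2658--2683.

\bibitem[FK94]{FK} J.~Faraut and A.~Kor\'anyi. \emph{Analysis on Symmetric Cones}. Oxford University Press, 1994.

\bibitem[FVW23]{FVW} D.~Faifman, C.~Vernicos and C.~Walsh. Volume growth of Funk geometry and the flags of polytopes. arXiv:2306.09268.

\bibitem[Kla06]{Kl} B.~Klartag. On convex perturbations with a bounded isotropic constant. \emph{Geom. Funct. Anal.} 16 (2006), 1274--1290.

\bibitem[LV07]{LV} L.~Lov\'asz and S.~Vempala. The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms} 30 (2007), 307--358.

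\bibitem[RW98]{RW} R.~T. Rockafellar and R.~J.-B. Wets. \emph{Variational Analysis}. Springer, 1998.

\bibitem[VW18]{VW} C.~Vernicos and C.~Walsh. Flag-approximability of convex bodies and volume growth of Hilbert geometries. arXiv:1809.09471.

\end{thebibliography}
\end{document}
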